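\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}

\title{Parabolic Lusztig varieties and projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abreu and Nigro proved that the direct image in a partial flag variety of the
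intersection complex of a Lusztig variety is a sum of intersection complexes of
parabolic Lusztig varieties, with local systems given by representations of
explicit subgroups of $S_n$. We give a short proof that uses neither the theory
of character sheaves nor disconnected groups. Its main step is one induction on
the type of the flag, in which the projective bundle formula replaces the
classification of the unipotent character sheaves of $GL_n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shareshian and Wachs (\cite{SW}) conjectured, and Brosnan--Chow (\cite{BC}) and
Guay-Paquet (\cite{GP}) proved, that the chromatic quasisymmetric function of an
indifference graph can be read from the cohomology of a Hessenberg variety. By
work of Lusztig (\cite{L86}, see also \cite{ANhecke}), the characters of any
Kazhdan--Lusztig element $C'_w$ have a similar description. For $G=GL_n(\C)$,
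$B$ the subgroup of upper triangular matrices and $w\in W=S_n$, the relevant
varieties are fibers over $G$ of the \emph{Lusztig variety} $\Y_w$, the closure
of
\[
\Y_w^\circ=\{(X,gB)\in G\times G/B;\ g^{-1}Xg\in BwB\}.
\]

Abreu and Nigro (\cite{AN}) proposed to study these characters by forgetting
part of the flag. Let $J$ be a set of simple transpositions $s_i=(i,i+1)$, and
let $f_J\colon G\times G/B\to G\times G/P_J$ be the projection. Lusztig
(\cite{L04}) divided the target into cells $\Y_{z,J}^\circ$, indexed by the set
${}^JW$ of shortest elements of the cosets $W_Jw$. Their closures $\Y_{z,J}$ are
the \emph{parabolic Lusztig varieties}. To each $z\in{}^JW$ one attaches
\[
J_z=\bigcap_{k\in\mathbb Z}z^kJz^{-k}
\qquad\text{and}\qquad
W_{J_z}^z=\{v\in W_{J_z};\ vz=zv\}.
\]

\begin{example}[{see \cite[Example 3.17]{AN}}]
\label{exa:projective}
For $J=\{s_2,\ldots,s_{n-1}\}$ we have $G/P_J=\mathbb P^{n-1}$. The cell of
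$z=s_1\cdots s_{k-1}$ consists of the pairs $(X,V_1)$ for which
$V_1+XV_1+X^2V_1+\cdots$ has dimension $k$. The group $W_{J_z}^z$ is $S_{n-k}$,
and it permutes the eigenvalues of $X$ on the quotient by this subspace.
\end{example}

We give a new proof of their main result.

\begin{theorem}[{\cite[Theorems 1.3 and 5.11]{AN}}]
\label{thm:main}
For every $J$ and every $z\in{}^JW$ there are a smooth dense open set
$\U_{z,J}\subset\Y_{z,J}$ and a natural surjection
$\pi_1(\U_{z,J})\to W_{J_z}^z$. For every $w\in W$,
\[
(f_J)_*IC_{\Y_w}\cong\bigoplus_{z\in{}^JW}IC_{\Y_{z,J}}(L_{z,w}^J),
\]
where $L_{z,w}^J$ is the local system on $\U_{z,J}$ given by a graded
representation of $W_{J_z}^z$. The grading records cohomological shifts.
\end{theorem}

The proof in \cite{AN} relies on three pieces of Lusztig's work. The
homomorphism comes from the theory of quasisemisimple elements of disconnected
groups. The comparison of the two definitions of parabolic character sheaves
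(\cite[Section 4]{L04}) moves the problem to the normalizer of a Levi subgroup.
It is then settled by the classification of the unipotent character sheaves of
$GL_n$, quoted in \cite[Proposition 2.4]{AN}. We use none of the three. Beyond
the formalism of perverse sheaves and the Bruhat decomposition, we quote only
the decomposition theorem, the projective bundle formula and the smallness of
the Grothendieck--Springer map.

The idea is to follow, in place of simple summands, the category generated by
the complexes
\[
K_w^J:=(f_J|_{\Y_w^\circ})_!\,\C .
\]
For $z\in{}^JW$ the complex $K_z^J$ is easy to compute, since
$\Y_z^\circ\to\Y_{z,J}^\circ$ is a Grothendieck--Springer map up to smooth base
change (Section \ref{sec:monodromy}). These complexes generate all the others.

\begin{theorem}
\label{thm:generation}
For every $J$ and every $w\in W$, the complex $K_w^J$ is obtained from the
$K_z^J$ with $z\in{}^JW\cap W_JwW_J$ by taking shifts, cones and direct
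summands.
\end{theorem}

We prove this by induction on $|J|$ in Section \ref{sec:classification}. Theorem
\ref{thm:main} follows on restricting to one cell.

Several ingredients have earlier sources. Section \ref{sec:parabolic} is due to
B\'edard (\cite{Be}) and Lusztig (\cite[Sections 2 and 3]{L04}), and we include
the short proofs. Multiplying blocks along a cycle is the device by which Abreu
and Nigro prove smallness (\cite[Proposition 5.3]{AN}), and we observe that it
gives the Galois cover as well. Lemma \ref{lem:shift} is the cyclic shift of
Deligne--Lusztig (\cite[Theorem 1.6]{DL}), and the first case of our induction
is a version of reductions made by Lusztig (\cite[Section 4]{L04}) and He
(\cite{He}). What we believe to be new is the second case, which removes the
need for a classification.

Other arguments are known in special cases. McNulty (\cite[Section 8]{Mc})
obtains the decomposition for flags $V_1\subset V_2\subset\cdots\subset V_k$
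over regular semisimple matrices, using He's results on elements of minimal
length. When $P_J=G$, Theorem \ref{thm:generation} has a counterpart for traces
of Soergel bimodules, which Gorsky--Hogancamp--Wedrich prove by an annular
simplification algorithm (\cite[Section 8]{GHW}). See Ho--Li (\cite{HL}) for the
relation between such traces and character sheaves.

\section{Preliminaries}

Here we set up notation and state the standard facts that will be used.

\subsection{Parabolic subgroups}
Permutations are viewed as matrices, with $we_i=e_{w(i)}$. The \emph{blocks} of
$J$ are the orbits on $\{1,\ldots,n\}$ of the group $W_J$ generated by $J$. The
group $P_J=BW_JB$ consists of the block upper triangular matrices, and $L_J$ of
the block diagonal ones. A permutation $y$ is in ${}^JW$ exactly when $y^{-1}$
increases on every block. Each $w$ factors as $ay$ with $a\in W_J$ and
$y\in{}^JW$, and then $\ell(w)=\ell(a)+\ell(y)$. The shortest elements of the
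double cosets $W_JwW_J$ form the set ${}^JW^J={}^JW\cap({}^JW)^{-1}$.

We call $J$ \emph{$z$-stable} if $zJz^{-1}=J$, so that $J_z$ is the largest
$z$-stable subset of $J$. If $J$ is $z$-stable and $z\in{}^JW$, then
$W_JzW_J=W_Jz$, $z\in{}^JW^J$, and $z$ maps each block increasingly onto a
block.

\begin{lemma}[{see \cite[Sections 2.7 and 2.8]{Ca}}]
\label{lem:cosets}
Let $x\in{}^JW^J$ and $I=J\cap xJx^{-1}$. Then
\begin{enumerate}
\item $P_J\cap xP_Jx^{-1}\subset P_I$;
\item $W_IxW_J=xW_J$ and ${}^JW\cap W_JxW_J={}^IW\cap xW_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b,b'$ range over the blocks of $J$. Since $x$ and $x^{-1}$ increase on
them, the blocks of $I$ are the nonempty sets $b\cap xb'$, and inside $b$ these
appear in the order of the $b'$. This gives (1) and $W_IxW_J=xW_J$. If
$z\in xW_J$, then $z^{-1}$ sends $b\cap xb'$ into $b'$, so it increases on $b$
if and only if it increases on each $b\cap xb'$. Finally, if
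$z\in{}^JW\cap W_JxW_J$, the sets $b\cap zb'$ are successive intervals of $b$
with the same sizes as the $b\cap xb'$. Hence $zb'=xb'$ for all $b'$, that is,
$z\in xW_J$.
\end{proof}

\subsection{Constructible complexes}
Complexes are bounded and constructible, with complex coefficients, and functors
are derived. Intersection complexes are normalized to be perverse. For $Y$
locally closed, $\C_Y$ is the constant sheaf on $Y$ extended by zero. We write
$\langle K_i\rangle$ for the smallest full subcategory that contains the
complexes $K_i$ and is closed under shifts, cones and direct summands. A
triangulated functor $\Phi$ sends $\langle K_i\rangle$ into
$\langle\Phi K_i\rangle$. We say that $Y$ is \emph{filtered by} $Y_0,\ldots,Y_r$
if these are, in some order, the successive differences of a chain of closed
subsets going from $\emptyset$ to $Y$.

\begin{enumerate}
\item[(A)] If $Y$ is filtered by $Y_0,\ldots,Y_r$, then each of
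$\C_Y,\C_{Y_0},\ldots,\C_{Y_r}$ lies in the category generated by the others.
This follows from the triangles of open and closed decompositions.

\item[(B)] If $K$ is a sum of shifted simple perverse sheaves, then every simple
perverse sheaf in $\langle K\rangle$ is one of them. Indeed, cones and summands
create no new composition factors in perverse cohomology.

\item[(C)] If $\pi\colon E\to Y$ is the projectivization of a vector bundle of
rank $r+1$, then $\pi_*\C_E\cong\bigoplus_{i=0}^r\C_Y[-2i]$.

\item[(D)] A proper surjection $h\colon Y'\to Y$, with $Y'$ smooth and
irreducible, is \emph{small} if $\{y;\ \dim h^{-1}(y)\geq i\}$ has codimension
greater than $2i$ for all $i>0$. In this case $h_*\C[\dim Y]=IC_Y(L)$, where $L$
is the restriction of $h_*\C$ to a smooth dense open set over which $h$ is a
covering (\cite[Section 6.2]{GM}).

\item[(E)] The Grothendieck--Springer map $\{(X,F);\ XF=F\}\to GL_m$, where $F$
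is a complete flag of $\C^m$, is small (\cite{L81}). The matrices with exactly
$m!$ preimages are those with distinct eigenvalues. Over them it is a Galois
cover, on which $S_m$ acts by reordering the eigenlines. Products of these maps
have the corresponding properties.
\end{enumerate}

\section{Parabolic cells}
\label{sec:parabolic}

This section recalls how the cells $\Y_{z,J}^\circ$ are built. Put
$\Z_J=G\times G/P_J$, and for $I\subset J$ let $\pi_{IJ}\colon\Z_I\to\Z_J$ be
the projection. The map
\[
\gamma\colon\Z_J\to G/P_J\times G/P_J,\qquad (X,V)\mapsto(V,XV),
\]
is a locally trivial fibration with fiber $P_J$. The $G$-orbits of its target
are $O_J^x=G\cdot(P_J,xP_J)$ for $x\in{}^JW^J$, and a pair in $O_J^x$ is said to
have \emph{relative position} $x$. Hence $\Z_J$ is filtered by the smooth
irreducible varieties
\[
\Z_J^x:=\gamma^{-1}(O_J^x)=\{(X,gP_J);\ g^{-1}Xg\in P_JxP_J\}.
\]
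Note that $\Z_\emptyset^w=\Y_w^\circ$.

Let $I=J\cap xJx^{-1}$. By Lemma \ref{lem:cosets}(1), the rule
$(gP_J,gxP_J)\mapsto gP_I$ is a morphism $O_J^x\to G/P_I$. Applying it to
$(V,XV)$ defines a section of $\pi_{IJ}$ over $\Z_J^x$, which we call
\emph{refinement}. It is an isomorphism onto its image
\begin{equation}
\label{eq:refinement}
\{(X,gP_I);\ g^{-1}Xg\in P_IxP_J\}=\bigsqcup_{x'\in{}^IW^I\cap xW_J}\Z_I^{x'}.
\end{equation}
The equality holds because $P_IxP_J=BW_IxW_JB=BxW_JB$.

\begin{definition}
The \emph{label} of a point of $\Z_J^x$ is $x$ if $I=J$, and is the label of its
refinement if $I\neq J$. The cell $\Y_{z,J}^\circ$ is the set of points of
$\Z_J$ with label $z$, and $\Y_{z,J}$ is its closure.
\end{definition}

This is \cite[Definition 3.10]{AN}, where the label is called $w_\infty$,
written in the recursive form of \cite[Section 1.4]{L25}.

\begin{proposition}
\label{prop:cells}
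\leavevmode
\begin{enumerate}
\item The variety $\Z_J^x$ is filtered by the $\Y_{z,J}^\circ$ with
$z\in{}^JW\cap W_JxW_J$.
\item For each such $z$, the projection $\Z_{J_z}\to\Z_J$ restricts to an
isomorphism $\Z_{J_z}^z\to\Y_{z,J}^\circ$. In particular $\Y_{z,J}^\circ$ is
smooth and irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|J|$. If $I=J$, the only $z$ is $x$, and $J_x=J$, so there
is nothing to prove. Otherwise, by induction, \eqref{eq:refinement} is filtered
by the $\Y_{z,I}^\circ$ with $z\in{}^IW\cap xW_J={}^JW\cap W_JxW_J$. This proves
(1), and shows that $\pi_{IJ}$ maps $\Y_{z,I}^\circ$ isomorphically onto
$\Y_{z,J}^\circ$. Since $z\in xW_J$, we have
$J_z\subset P_J\cap zP_Jz^{-1}=P_J\cap xP_Jx^{-1}\subset P_I$. Thus
$J_z\subset I$, so $J_z=I_z$, and (2) follows by induction.
\end{proof}

\section{Monodromy on the cells}
\label{sec:monodromy}

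In this section we compute $K_z^J$ for $z\in{}^JW$, by proving the next
statement.

\begin{proposition}
\label{prop:cover}
Let $z\in{}^JW$ and $\Gamma=W_{J_z}^z$. Then $f_J$ restricts to a small map
$h\colon\Y_z^\circ\to\Y_{z,J}^\circ$. The points with exactly $|\Gamma|$
preimages form a dense open set $\U_{z,J}$, over which $h$ is a connected Galois
cover with group $\Gamma$.
\end{proposition}

\begin{example}
Take $z=3412$ and $J=\{s_1,s_3\}$. The cell consists of the pairs $(X,V_2)$ with
$\C^4=V_2\oplus XV_2$. A preimage of $(X,V_2)$ has $V_3=V_2+XV_1$, where $V_1$
is any eigenline of the composite
\[
V_2\xrightarrow{\ X\ }\C^4/V_2\xrightarrow{\ X\ }\C^4/XV_2\cong V_2 .
\]
Over $\U_{z,J}$ there are two eigenlines, and $\Gamma=S_2$ exchanges them.
\end{example}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
By Proposition \ref{prop:cells}(2) we may assume that $J=J_z$, so that
$\Y_{z,J}^\circ=\Z_J^z$. Then $z$ carries the $i$-th block increasingly onto the
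$\sigma(i)$-th block, for some permutation $\sigma$. For each cycle $c$ of
$\sigma$, fixed points included, let $n_c$ be the common size of its blocks, and
put $M=\prod_cGL_{n_c}$. The group $\Gamma$ consists of the $(v_i)\in W_J$ with
$v_{\sigma(i)}=v_i$, so it is the Weyl group $\prod_cS_{n_c}$ of $M$.

Write $p_i$ for the diagonal blocks of $p\in P_J$. Choose a starting index $j$
in each cycle $c=(j,\sigma(j),\ldots,\sigma^{d-1}(j))$ and set
$p_c=p_{\sigma^{d-1}(j)}\cdots p_{\sigma(j)}p_j$. Consider
\[
\Z_J^z\xleftarrow{\ \alpha\ }G\times P_J\xrightarrow{\ \beta\ }M,
\qquad \alpha(g,p)=(gzpg^{-1},gP_J),\qquad \beta(g,p)=(p_c)_c .
\]
The map $\alpha$ is a principal bundle, being the pullback by $\gamma$ of the
orbit map $G\to O_J^z$. The map $\beta$ is the projection of a product onto a
factor, as one sees by using $p_c$ as a coordinate in place of $p_j$. We claim
that the pullback of $h$ by $\alpha$ is the pullback by $\beta$ of the
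Grothendieck--Springer map of $M$.

A complete flag over $gP_J$ has the form $gkB$ with $k\in L_J$. It amounts to a
complete flag $F_i$ in each block, given by the columns of $k_i$. It defines a
point of $\Y_z^\circ$ over $\alpha(g,p)$ when $k^{-1}zpk\in BzB$. Let
$\bar p\in L_J$ be the block diagonal part of $p$, and let $B_J=B\cap L_J$. Then
\[
k^{-1}zpk\in zmB,\qquad\text{where } m=(z^{-1}kz)^{-1}\bar pk\in L_J .
\]
As $z$ normalizes $B_J$, if $m\in B_JvB_J$ with $v\in W_J$, then $zm\in BzvB$.
So the condition is $m\in B_J$. The blocks of $m$ are
$k_{\sigma(i)}^{-1}p_ik_i$, so this means that
\begin{equation}
\label{eq:flags}
p_iF_i=F_{\sigma(i)}\qquad\text{for all } i .
\end{equation}
On each cycle a solution is determined by the flag $F_j$, which is subject only
to $p_cF_j=F_j$. This proves the claim.

By (E) and descent along $\alpha$, the map $h$ is small, the set $\U_{z,J}$ is
open and dense, and $h$ is a covering over it. Over $\alpha^{-1}(\U_{z,J})$ the
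group $\Gamma$ acts simply transitively on the fibers, by reordering the
eigenlines of the $p_c$. By \eqref{eq:flags}, an element $v\in\Gamma$ sends a
complete flag $F$ to the unique $F'$ in the same fiber such that $(F,F')$ has
relative position $v$. This description does not involve $(g,p)$, so the action
descends. The cover is connected because $\Y_z^\circ$ is irreducible.
\end{proof}

The monodromy of this cover is the surjection $\pi_1(\U_{z,J})\to W_{J_z}^z$ of
Theorem \ref{thm:main}. As usual, it is canonical up to conjugation. Let
$L_\rho$ be the local system of a representation $\rho$ of $W_{J_z}^z$.

\begin{corollary}
\label{cor:Kz}
Let $z\in{}^JW$. The complex $K_z^J$ vanishes outside $\Y_{z,J}^\circ$, and its
restriction to $\Y_{z,J}^\circ$ is a shift of
$\bigoplus_\rho IC_{\Y_{z,J}^\circ}(L_\rho)^{\oplus\dim\rho}$, with $\rho$
running over the irreducible representations. Moreover, $\C_{\Y_{z,J}^\circ}$ is
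a direct summand of $K_z^J$, and equals $K_z^J$ if $J_z=\emptyset$.
\end{corollary}

\begin{proof}
Apply (D) to $h$. Since the cell is smooth, the trivial representation
contributes the constant sheaf.
\end{proof}

\begin{remark}
The open set chosen in \cite{AN} is the one where $z\bar p$ has distinct
eigenvalues. The characteristic polynomial of $z\bar p$ is
$\prod_c\det(t^{|c|}-p_c)$, so that set is a dense open subset of ours. The
cover in \cite[Theorem 4.1]{AN} is the restriction of $h$ to it.
\end{remark}

\section{Classification of the summands}
\label{sec:classification}

We now turn to Theorems \ref{thm:generation} and \ref{thm:main}. The orbits
$O^v:=O_\emptyset^v$ are affine space bundles over $G/B$, hence simply
connected. So a $G$-equivariant complex $N$ on $G/B\times G/B$ has constant
cohomology sheaves on each of them. Filtering by orbits and truncating, we get
\begin{equation}
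\label{eq:equivariant}
\gamma^*N\in\langle\C_{\Y_v^\circ};\ N|_{O^v}\neq0\rangle .
\end{equation}

\begin{lemma}
\label{lem:shift}
If $a\in W_J$ and $y\in{}^JW$, then
$K_{ay}^J\in\langle K_v^J;\ v\in yW_J\rangle$.
\end{lemma}

\begin{proof}
Since $\ell(ay)=\ell(a)+\ell(y)$, we have $O^{ay}\cong O^a\times_{G/B}O^y$. Thus
each $(X,F)\in\Y_{ay}^\circ$ determines a unique flag $F'$ with $(F,F')\in O^a$
and $(F',XF)\in O^y$. Setting $F''=XF$, we obtain
\[
\Y_{ay}^\circ\cong\{(X,F',F'');\ (F',F'')\in O^y,\ (F'',XF')\in O^a\}.
\]
Let $\phi\colon\Y_{ay}^\circ\to\Z_\emptyset$ be given by $\phi(X,F)=(X,F')$. The
flags $F$ and $F'$ have the same image in $G/P_J$, because $a\in W_J$, so
$K_{ay}^J=(f_J)_*\phi_!\C$. By the isomorphism above, $\phi$ is the pullback by
$\gamma$ of the $G$-equivariant map
$\mu\colon O^y\times_{G/B}O^a\to G/B\times G/B$ that forgets the middle flag.
Hence $\phi_!\C=\gamma^*\mu_!\C$. The image of $\mu$ only meets orbits $O^v$
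with $v\in yW_J$, since $ByBaB\subset ByW_JB$. Now apply \eqref{eq:equivariant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generation}]
We use induction on $|J|$, the case $J=\emptyset$ being trivial. Since
$(\pi_{IJ})_*K_v^I=K_v^J$, the induction hypothesis gives
\begin{equation}
\label{eq:induction}
K_v^J\in\langle K_y^J;\ y\in{}^IW\cap W_IvW_I\rangle
\qquad\text{for all } I\subsetneq J\text{ and } v\in W .
\end{equation}
Let $x$ be the shortest element of $W_JwW_J$.

\medskip
\noindent\emph{Case 1: $J$ is not $x$-stable.}
Put $I=J\cap xJx^{-1}\subsetneq J$, and write $w=ay$ with $a\in W_J$ and
$y\in{}^JW$. By Lemma \ref{lem:cosets}(2) we have $yW_J=xW_J$, and this set is a
union of double cosets of $W_I$. Lemma \ref{lem:shift} and \eqref{eq:induction}
give
\[
K_w^J\in\langle K_v^J;\ v\in xW_J\rangle
\subset\langle K_z^J;\ z\in{}^IW\cap xW_J\rangle .
\]
The last index set is ${}^JW\cap W_JxW_J$, as required.

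\medskip
\noindent\emph{Case 2: $J$ is $x$-stable.}
The double coset is now $W_Jx$, and we must show that $K_w^J$ lies in
$\T:=\langle K_x^J\rangle$. A special case of \eqref{eq:induction} is
\begin{equation}
\label{eq:proper}
K_{ux}^J\in\T\qquad\text{if } u\in W_{J'}
\text{ for some $x$-stable } J'\subsetneq J .
\end{equation}
Choose a block with more than one element, and let $t_1,\ldots,t_r$ be its
simple transpositions, in increasing order. Put $I=J\setminus\{t_1\}$ and
$y_k=t_1\cdots t_kx$, so that
\[
{}^IW\cap W_Jx=\{y_0,y_1,\ldots,y_r\}.
\]
By \eqref{eq:induction}, it suffices to prove that $K_{y_k}^J\in\T$ for every
$k$.

For $k<r$ this follows from \eqref{eq:proper}, with $J'$ obtained from $J$ by
removing the last transposition of each block. For $k=r$ it also follows from
\eqref{eq:proper}, unless the conjugates of $t_1,\ldots,t_r$ by the powers of
$x$ exhaust $J$. So we may assume that $x$ permutes cyclically the blocks with
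more than one element.

In this situation $I_{y_r}=\emptyset$. Indeed, repeated conjugation by $y_r$
moves a simple transposition around these blocks, and advances it by one place
at each arrival in the chosen block. Eventually it becomes
$(t_1\cdots t_r)t_r(t_1\cdots t_r)^{-1}$, which exchanges the two ends of that
block and so is not in $I$.

Write $\pi=\pi_{IJ}$ and $E=\pi^{-1}(\Z_J^x)$. A point of $E$ is a point $(X,V)$
of $\Z_J^x$ together with a line in the chosen graded piece of the flag $V$, so
$E$ is a projective bundle over $\Z_J^x$. By Proposition \ref{prop:cells}(1), it
is filtered by the cells $E_k=\Y_{y_k,I}^\circ$ for $0\leq k\leq r$. Corollary
\ref{cor:Kz} gives the following.
\begin{itemize}
\item The sheaf $\C_{\Z_J^x}$ is a summand of $K_x^J$, so $\pi_*\C_E\in\T$ by
(C).
\item For $k<r$, the complex $\pi_*\C_{E_k}$ is a summand of
$\pi_*K_{y_k}^I=K_{y_k}^J$, so it lies in $\T$.
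\item We have $\pi_*\C_{E_r}=\pi_*K_{y_r}^I=K_{y_r}^J$, because
$I_{y_r}=\emptyset$.
\end{itemize}
By (A), $\C_{E_r}\in\langle\C_E,\C_{E_0},\ldots,\C_{E_{r-1}}\rangle$. Applying
$\pi_*$, we conclude that $K_{y_r}^J\in\T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The open sets and the surjections were constructed in Section
\ref{sec:monodromy}. Since $f_J$ is proper, the decomposition theorem
(\cite[Th\'eor\`eme 6.2.5]{BBD}) says that $(f_J)_*IC_{\Y_w}$ is a direct sum of
shifted simple perverse sheaves. Let $A$ be one of these sheaves. As $\gamma$ is
smooth, $IC_{\Y_w}$ is a shift of $\gamma^*IC_{\overline{O^w}}$. So
\eqref{eq:equivariant} and Theorem \ref{thm:generation} give
\[
A\in\langle K_v^J;\ v\in W\rangle=\langle K_z^J;\ z\in{}^JW\rangle .
\]
The support of $A$ is irreducible, so one of the cells, say $\Y_{z,J}^\circ$,
meets it in a dense open subset. The restriction of $A$ to this cell is then a
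simple perverse sheaf. By Corollary \ref{cor:Kz}, all the generators on the
right except $K_z^J$ vanish on the cell. By (B) and the same corollary,
$A|_{\Y_{z,J}^\circ}\cong IC_{\Y_{z,J}^\circ}(L_\rho)$ for an irreducible
representation $\rho$ of $W_{J_z}^z$. Therefore $A$ has support $\Y_{z,J}$ and,
being simple, it is $IC_{\Y_{z,J}}(L_\rho)$.
\end{proof}

The same description holds when the flag is forgotten in several steps.

\begin{corollary}
Let $I\subset J$ and $y\in{}^IW$, and let $\tau$ be an irreducible
representation of $W_{I_y}^y$. Then $(\pi_{IJ})_*IC_{\Y_{y,I}}(L_\tau)$ is a
direct sum of shifts of complexes $IC_{\Y_{z,J}}(L_\rho)$.
\end{corollary}

\begin{proof}
The set $\Y_y\setminus\Y_y^\circ$ has smaller dimension than $\Y_{y,I}$. Hence
$(f_I)_*IC_{\Y_y}$ agrees with a shift of $K_y^I$ on a dense open subset of
$\Y_{y,I}$. Being semisimple, it contains $IC_{\Y_{y,I}}(L_\tau)$ as a summand,
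by Corollary \ref{cor:Kz}. So the complex in the statement is a summand of
$(f_J)_*IC_{\Y_y}$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{example}
When $P_J=G$, the bundle $E$ of Case 2 is $G\times\mathbb P^{n-1}$, with the
cells of Example \ref{exa:projective}. In terms of Frobenius characters of Hecke
algebra elements, its filtration corresponds to the identity
\[
(1+q+\cdots+q^{n-1})\,h_n
=\sum_{k=1}^n\operatorname{ch}(T_{s_1\cdots s_{k-1}})\,h_{n-k},
\]
where $s_1\cdots s_{k-1}$ is taken in $S_k$. At $q=1$ this is Newton's identity
$nh_n=\sum_kp_kh_{n-k}$, and the last step of the induction solves it for $p_n$.
\end{example}

\section{Further directions}

Theorem \ref{thm:generation} does not hold for all reductive groups. For
instance, with $P_J=G=Sp_4$ there is a cuspidal unipotent character sheaf, and
it is not a summand of the Grothendieck--Springer sheaf.

For $GL_n$, the proof determines which summands can occur but not their
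multiplicities. In particular it does not decide whether the $L_{z,w}^J$ come
from permutation representations (\cite[Conjecture 1.4]{AN}).

\begin{question}
Can the triangles in the proof of Theorem \ref{thm:generation} be arranged into
a recursion for the $L_{z,w}^J$ that is free of cancellation?
\end{question}

\end{document}
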